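\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{\bf Associativity of tensor products of modules for a vertex
operator algebra beyond $C_1$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
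\maketitle

\begin{abstract}
We introduce a scale of cofiniteness conditions, indexed by slopes, on modules
for a vertex operator algebra $V$. Slope $0$ is $C_1$-cofiniteness and the
limiting slope $1^-$ is finite generation. For arbitrary $V$, we construct the
associativity isomorphisms for $P(z)$-tensor products of three modules whose
slopes have sum less than $1$. We prove the convergence and associativity of
intertwining operators when the four external slopes have sum less than $2$.
In particular, the finitely generated modules form a module category over the
tensor category of $C_1$-cofinite modules. Both bounds are optimal, even for
vertex operator algebras that are rational in the sense of Huang and Lepowsky:
we exhibit such algebras whose tensor product is not associative.
\end{abstract}

\vspace{1em}

The $P(z)$-tensor products of modules for a vertex operator algebra $V$ were
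constructed by Huang and Lepowsky \cite{HL}. In \cite[Theorem 16.3]{H1}, Huang
proved that they are associative if $V$ is rational with real module weights,
if finitely generated lower-truncated generalized modules are modules, and if
intertwining operators have a convergence and extension property. The
logarithmic theory of Huang, Lepowsky and Zhang \cite{HLZ} removed
semisimplicity but kept the analytic hypothesis.

The general tool for verifying that hypothesis has been $C_1$-cofiniteness,
which goes back to Nahm \cite{N}. It yields finite-dimensional spaces of
conformal blocks \cite{AN} and regular singular differential equations
\cite{H2}, and it is preserved by tensor products \cite{M1}. Huang \cite{H3}
recently proved that the $C_1$-cofinite modules for any $V$ form a vertex
tensor category (see also \cite{M2}). McRae and Negron \cite{MN} extended the
monoidal structure to unions of such modules. The differential equations of
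\cite{H3} allow the modules at $0$ and $\infty$ not to be $C_1$-cofinite, and
twisted versions of such equations are given in \cite{T}. The associativity
theorem of \cite{H3}, however, requires all three factors to be $C_1$-cofinite.

In the present paper we define $s$-cofiniteness for a slope $s$ between $0$ and
$1^-$, and prove the following with no assumption on $V$. If $W_1,W_2,W_3$ are
cofinite with slopes satisfying
\[ s_1+s_2+s_3<1, \]
then their tensor products and associativity isomorphisms exist
(Theorem \ref{assoc}). These isomorphisms are coherent (Theorem \ref{pent}).
If $W_1,W_2,W_3,W_4'$ are cofinite with slopes satisfying
\[ s_1+s_2+s_3+s_4<2, \]
then products and iterates of intertwining operators converge and can be
converted into each other (Theorem \ref{ope}). The case $s_1=s_2=s_3=0$ of the
first result is the associativity in \cite{H3}. The case $(0,0,1^-)$ allows one
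factor to be any finitely generated module. For the Virasoro algebra, the case
$(0,\frac12,\frac12,\frac12)$ of the second result is the situation of
\cite{BPZ}, with one degenerate field and three Verma modules.

Neither constant can be increased. The examples showing this are rational with
rational weights, so rationality in the sense of \cite{HL} does not by itself
imply associativity (Theorem \ref{counter}). When the four slopes have sum $2$,
even convergence can fail (Proposition \ref{vir}).

Our proofs adapt the spanning arguments of \cite{N}, the derivation of
differential equations in \cite{H2}, and the construction of the intermediate
module from expansion coefficients in \cite[Section 16]{H1}. The central step
is a sewing isomorphism, of the kind proved for $C_2$-cofinite algebras in
\cite{GZ}. The new ingredients are a filtration weighted by the slopes and an
argument that derives a uniform lower bound on the intermediate weights from a
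nonuniform one.

Our conventions are as follows. A \emph{module} is a grading-restricted
generalized $V$-module whose weights lie in finitely many cosets of $\Z$. Any
grading-restricted generalized module is a direct sum of these. Intertwining
operators may be logarithmic. The \emph{depth} $d(w)\in\N$ of a homogeneous
$w\in W$ is the difference between $\wt w$ and the lowest weight of $W$ in the
same coset. The vectors of depth at most $b$ span a finite-dimensional space
$W_{\le b}$. We write $W'$ for the contragredient module and $P_h$ for the
projection to weight $h$. The letter $a$ always denotes a homogeneous element
of $V$, and $\Delta$ its weight, so that the mode $a_n$ has weight $\Delta-n-1$.

The theorems on associativity are proved in Section 1, using several lemmas
whose proofs occupy Section 2. Section 3 contains the counterexamples.

\section{Associativity isomorphisms for $s$-cofinite modules}

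Order $\mathbb{Q}+\Z\epsilon$ lexicographically, so that $\epsilon$ is a
positive infinitesimal, and put $1^-=1-\epsilon$. A \emph{slope} is a rational
number in $[0,1)$ or the element $1^-$. Thus $1^-+0<1$ and $1^-+1^-<2$. A sum
of slopes that is less than $1$ is again a slope. Put $\kappa_s=1-s$ for
rational $s$ and $\kappa_{1^-}=0$, and define
\[ k_s(\Delta)=\max(1,\lceil\kappa_s\Delta\rceil),\qquad
   m_s(\Delta)=\Delta-k_s(\Delta). \]
We have $m_s(\Delta)=\lfloor s\Delta\rfloor$ if $s$ is rational and
$\Delta\ge1$, and $m_s(\Delta)=\Delta-1$ otherwise. Therefore
\begin{align}
m_s(\Delta)+m_{s'}(\Delta)&\le m_{s+s'}(\Delta)&&\text{if } s+s'<1,\label{sub}\\
m_{s_1}(\Delta)+\dots+m_{s_r}(\Delta)&\le 2\Delta-1
 &&\text{if } r\ge2 \text{ and } s_1+\dots+s_r<2.\label{two}
\end{align}

\begin{defi}
For a module $W$, let $C^s(W)$ be the span of the vectors $a_nw$ with
$n<m_s(\Delta)$, that is, with $\wt a_n\ge k_s(\Delta)$. We call $W$
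\emph{$s$-cofinite} if $\dim W/C^s(W)<\infty$.
\end{defi}

The condition becomes weaker as $s$ increases.

\begin{lemma}\label{basic}
A module is $0$-cofinite if and only if it is $C_1$-cofinite, and
$1^-$-cofinite if and only if it is finitely generated. If $V$ is strongly
generated by homogeneous vectors of weights between $1$ and $p$, then every
finitely generated module is $(1-1/p)$-cofinite.
\end{lemma}

This lemma and the other lemmas of this section are proved in Section 2.

It is convenient to regard intertwining maps as linear functionals. Place
modules $W_1,\dots,W_r$ at distinct points $p_1,\dots,p_r\in\C$, and a module
$W_\infty$ at $\infty$. Let $a_m^*$ be the operator on $W_\infty$ adjoint to
$a_m$ on $W_\infty'$; its weight is $m+1-\Delta$. Let $f(t)$ be a rational
function with poles only at the marked points, with expansion $\sum_m f_mt^m$
at $\infty$. On $W_1\otimes\dots\otimes W_r\otimes W_\infty$ put
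\begin{equation}\label{af}
a(f)=\sum_{i=1}^r\Res_x f(p_i+x)Y_{W_i}(a,x)-\sum_m f_ma_m^*.
\end{equation}
A \emph{block} is a linear functional that vanishes on the images of all the
$a(f)$. Blocks at $(z,0,\infty)$ are the $P(z)$-intertwining maps. Once
$\log z$ is chosen, they correspond bijectively to intertwining operators
\cite[Part III]{HLZ}.

We use the standard M\"obius covariance of blocks \cite{FB}; for three points
it gives the symmetries of intertwining operators in \cite{FHL}. A translation
carries blocks bijectively to blocks by composition with an operator
$e^{cL(1)}$ on $W_\infty$. If $0$ is a marked point, so does the inversion
$t\mapsto1/t$. It interchanges the modules at $0$ and $\infty$ without acting
on them, and acts on each other $W_i$ by an invertible operator depending only
on $W_i$ and $p_i$.

We first construct tensor products. Let $A$ be $s_A$-cofinite and $B$ be
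$s_B$-cofinite, and assume that
\[ s=s_A+s_B<1. \]
For $g\in\C[t,t^{-1},(t-1)^{-1}]$, let $a[g]$ be the operator on $A\otimes B$
given by the first sum in (\ref{af}), with $A$ at $1$ and $B$ at $0$. A
functional $\lambda\in(A\otimes B)^*$ is \emph{compatible} if, for all $a$
and $g$,
\[ \lambda\circ a[t^m]=0\quad(m\ll0),\qquad
   \lambda\circ a[g]=\sum_m g_m\,\lambda\circ a[t^m], \]
where $\sum_m g_mt^m$ is the expansion of $g$ at $\infty$. This is the
$P(1)$-compatibility condition. By \cite[Part IV, Theorem 5.48]{HLZ}, the
compatible functionals form a weak $V$-module in which the components of the
opposite vertex operators are $a_m^*\lambda=\lambda\circ a[t^m]$. Let $\U$ be
the sum of its submodules that are spanned by generalized $L(0)$-eigenvectors
and have weights with real parts bounded below. Let $K$ be the space of
compatible $\lambda$ such that $a_m^*\lambda=0$ whenever $m<m_s(\Delta)$. Let
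$H$ be the set of weights of the nonzero homogeneous elements of $K$.

\begin{lemma}\label{nahm}
We have $\dim K\le\dim(A/C^{s_A}(A))\,\dim(B/C^{s_B}(B))$. In particular $H$ is
finite. The space $\U$ is a module, with weights in $H+\N$.
\end{lemma}

For a module $W$, the blocks on $A\otimes B\otimes W'$ at $(1,0,\infty)$ are
precisely the module maps $W'\to\U$. These correspond to the module maps
$\U'\to W$. The annihilator of $C^s(\U')$ in $\U$ is $K\cap\U$. We obtain the
following extension of the results of Nahm and Miyamoto:

\begin{propo}\label{tensor}
The module $A\boxtimes B=\U'$ carries an intertwining operator $\Y$ of type
$\binom{A\boxtimes B}{A\ B}$ through which every intertwining operator of type
$\binom{W}{A\,B}$ factors uniquely. It is spanned by the coefficients of $\Y$,
and it is $(s_A+s_B)$-cofinite. \qed
\end{propo}

With the map $w_A\boxtimes_{P(z)}w_B=\Y(w_A,z)w_B$, this module is the
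$P(z)$-tensor product.

Next we study the collision of $A$ with $B$ in the presence of other modules.
Place $A$ at $q$ and $B$ at $0$. Place modules $W_1,\dots,W_r$ at distinct
nonzero points $z_1,\dots,z_r$, and $W_\infty$ at $\infty$. To the \emph{outer}
indices $j=1,\dots,r,\infty$ attach slopes $s_j$ such that
\begin{equation}\label{hyp}
s+s_1+\dots+s_r+s_\infty<2.
\end{equation}
Call an outer index $j$ \emph{free} if $s_j=1^-$. We assume that $W_j$ is
$s_j$-cofinite when $j$ is not free. Nothing is assumed about $W_j$ when $j$ is
free, not even finite generation.

Let $Z=W_1\otimes\dots\otimes W_r\otimes W_\infty$ and $X=A\otimes B\otimes Z$.
A \emph{monomial} in $Z$ or $X$ is a pure tensor of homogeneous vectors. It is
\emph{$b$-bounded} if its factors at the free indices have depth at most $b$.
Put $\rho_j=0$ for free $j$ and $\rho_j=\kappa_s/\kappa_{s_j}$ for the other
outer $j$. For monomials $y=\bigotimes_jw_j\in Z$ and
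$w=w_A\otimes w_B\otimes y$, put
\[ N(y)=\sum_j\rho_j\,d(w_j),\qquad N(w)=d(w_A)+d(w_B)+N(y). \]

Now regard $q$ as a variable. Let
$\OO=\C[q,(z_1-q)^{-1},\dots,(z_r-q)^{-1}]$ and $R=\OO[q^{-1}]$. Let $Q$ be the
quotient of $R\otimes X$ by the $R$-span of the images of the $a(f)$, where
\begin{equation}\label{f}
f=(t-q)^{n_A}\,t^{n_B}\prod_{i=1}^r(t-z_i)^{n_i},\qquad n_A,n_B,n_i\in\Z.
\end{equation}
Let $\nabla=\partial_q+L(-1)$, with $L(-1)$ acting on $A$. Since
$[\nabla,a(f)]=a(\partial_qf)$, the operator $\nabla$ acts on $Q$.

\begin{lemma}\label{lattice}
For each $b\in\N$ there is a finitely generated $\OO$-submodule $\Lambda_b$ of
$Q$ such that the class of every $b$-bounded monomial $w$ lies in
$q^{-\lfloor N(w)\rfloor}\Lambda_b$.
\end{lemma}

Since $L(-1)$ increases $N$ by $1$, all the elements $q^k\nabla^kw$ lie in
$q^{-\lfloor N(w)\rfloor}\Lambda_b$. The ring $\OO$ is Noetherian, so there is
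a relation
\begin{equation}\label{ode}
q^l\nabla^lw=\sum_{k<l}c_k\,q^k\nabla^kw,\qquad c_k\in\OO.
\end{equation}
A \emph{solution} is an $R$-linear map $F$, from $Q$ to a space of series or
functions in $q$, such that $F\nabla=\partial_qF$. For a solution $F$,
(\ref{ode}) is a differential equation for $F(w)$. Its only possible singular
point in the disc $|q|<\min_i|z_i|$ is a regular singular point at $0$.

Let $\psi$ be a block on $(A\boxtimes B)\otimes Z$, with $A\boxtimes B$ at $0$,
and consider the formal series
\begin{equation}\label{sew}
F_\psi(w_A\otimes w_B\otimes y)=\sum_h\psi\bigl(P_h\Y(w_A,q)w_B\otimes y\bigr).
\end{equation}
The nilpotent part of $L(0)$ is a module map, so some power of it vanishes on
any finitely generated module. Hence (\ref{sew}) is a finite sum of elements of
spaces $q^\alpha(\log q)^j\C[[q]]$.

The map $F_\psi$ is a solution. To see this, write (\ref{f}) as
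$f=(t-q)^ne(t)$ and expand $e$ at $0$. By the Jacobi identity, $\Y$ carries the
terms of $a(f)$ at $q$ and $0$ to
\[ \sum_{l\ge0}\binom nl(-q)^l\Res_t t^{n-l}e(t)\,Y(a,t)\Y(w_A,q)w_B. \]
Since $\psi$ is a block, these cancel, in each order in $q$, the terms of
$a(f)$ at the outer points. Thus $F_\psi$ is defined on $Q$. The identity
$F_\psi\nabla=\partial_qF_\psi$ is the $L(-1)$-derivative property.

Formal solutions at a regular singular point converge up to the nearest other
singular point. Therefore (\ref{sew}) converges absolutely for
$0<|q|<\min_i|z_i|$. We also need the converse:

\begin{lemma}\label{expand}
Every solution with values in the multivalued holomorphic functions on
$0<|q|<\min_i|z_i|$ is equal to $F_\psi$ for some block $\psi$.
\end{lemma}

\begin{propo}\label{sewing}
Let $0<|q_0|<\min_i|z_i|$ and fix $\log q_0$. Then
$\psi\mapsto F_\psi|_{q=q_0}$ is an isomorphism from the space of blocks on
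$(A\boxtimes B)\otimes Z$ to the space of blocks on $A\otimes B\otimes Z$ with
$A$ at $q_0$.
\end{propo}

\begin{proof}
The value of a solution at $q_0$ is a block. Suppose that $F_\psi$ vanishes at
$q_0$ on all of $X$. Then so do all its derivatives, and the series (\ref{sew})
are zero. The coefficients of $\Y$ span $A\boxtimes B$, so $\psi=0$.

Conversely, a block $\phi$ at $q_0$ extends to an $R$-linear map $Q\to\C$,
where $q$ acts on $\C$ as $q_0$. By the Leibniz rule,
\[ F(w)=\sum_{k\ge0}\phi(\nabla^kw)\frac{(q-q_0)^k}{k!} \]
is a solution with values in $\C[[q-q_0]]$. By (\ref{ode}) it converges and
continues analytically throughout the punctured disc. Lemma \ref{expand} gives
$F=F_\psi$.
\end{proof}

We now apply this proposition to intertwining operators.

\begin{theo}\label{ope}
Let $V$ be any vertex operator algebra. Let $W_1,W_2,W_3,W_4'$ be cofinite with
slopes $s_1,s_2,s_3,s_4$ such that $s_1+s_2+s_3+s_4<2$. For any modules
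$W_5,W_6$ and intertwining operators $\Y_1,\Y_2,\Y_3,\Y_4$ of types
$\binom{W_4}{W_1W_5}$, $\binom{W_5}{W_2W_3}$, $\binom{W_6}{W_1W_2}$,
$\binom{W_4}{W_6W_3}$, the two sides of
\begin{equation}\label{opeeq}
\langle w_4',\Y_1(w_1,z_1)\Y_2(w_2,z_2)w_3\rangle
=\langle w_4',\Y_4(\Y_3(w_1,z_1-z_2)w_2,z_2)w_3\rangle
\end{equation}
converge absolutely for $|z_1|>|z_2|>0$ and for $|z_2|>|z_1-z_2|>0$,
respectively. Given $W_5,\Y_1,\Y_2$, there exist $W_6,\Y_3,\Y_4$ such that
(\ref{opeeq}) holds for all $w_1,w_2,w_3,w_4'$ whenever
\begin{equation}\label{region}
|z_1|>|z_2|>|z_1-z_2|>0.
\end{equation}
Given $W_6,\Y_3,\Y_4$, there likewise exist $W_5,\Y_1,\Y_2$. Here
$\log z_1-\log z_2$ and $\log(z_1-z_2)-\log z_2$ are taken with imaginary parts
in $(-\pi,\pi)$.
\end{theo}

\begin{proof}
Fix $|z_1|>|z_2|>0$. We claim that every product converges absolutely to a
block at $(z_1,z_2,0,\infty)$, and that every such block is a product.

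If $s_2+s_3<1$, then $\Y_2$ factors through $W_2\boxtimes W_3$. The claim is
then Proposition \ref{sewing} with $A=W_2$ and $B=W_3$. Otherwise $s_1+s_4<1$.
Inversion places $W_2,W_1,W_4',W_3$ at $z_2^{-1},z_1^{-1},0,\infty$. Applied to
the two three-point blocks, it turns a product through $W_5$ into a product
through $W_5'$, term by term in the intermediate weight. Applied to four-point
blocks, it acts by the same operators on $W_1$ and $W_2$. So the claim follows
from the first case.

Translation by $-z_2$ places $W_3,W_1,W_2$ at $-z_2,z_1-z_2,0$ and turns
iterates into products, again term by term. The hypothesis is symmetric in the
four modules. Hence, for $|z_2|>|z_1-z_2|>0$, every iterate converges
absolutely to a block and every block is an iterate.

This gives (\ref{opeeq}), in either direction, at one chosen point of
(\ref{region}). By the $L(0)$-conjugation formula, each side is a finite sum of
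powers and logarithms times convergent power series in $z_2/z_1$ or
$(z_1-z_2)/z_2$. So both sides are analytic. By the $L(-1)$-derivative
property, all their partial derivatives agree at the chosen point. The set of
pairs $(\log z_2,z_1/z_2)$ allowed by (\ref{region}) is connected, so the two
sides agree throughout.
\end{proof}

Combining this theorem with Lemma \ref{basic}, we obtain:

\begin{corol}
Let $W_1,W_2,W_3,W_4'$ be finitely generated. The conclusions of
Theorem \ref{ope} hold if any two of these modules are $C_1$-cofinite. If $V$
is strongly generated in weights $1$ and $2$, one $C_1$-cofinite module
suffices. \qed
\end{corol}

\begin{theo}\label{assoc}
Let $V$ be any vertex operator algebra. Let $W_1,W_2,W_3$ be cofinite with
slopes $s_1,s_2,s_3$ such that $s_1+s_2+s_3<1$, and let $z_1,z_2$ satisfy
(\ref{region}). Then the two modules below exist and are
$(s_1+s_2+s_3)$-cofinite. There is a unique module map
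\[ \A:W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3)\longrightarrow
 (W_1\boxtimes_{P(z_1-z_2)}W_2)\boxtimes_{P(z_2)}W_3 \]
whose extension to the algebraic completions satisfies
\begin{equation}\label{elements}
\overline{\A}\bigl(w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\bigr)
=(w_1\boxtimes_{P(z_1-z_2)}w_2)\boxtimes_{P(z_2)}w_3
\end{equation}
for all $w_1,w_2,w_3$, and this map is an isomorphism.
\end{theo}

\begin{proof}
The first assertion follows from Proposition \ref{tensor}. Call the two modules
$T_1$ and $T_2$. Let $W$ be any module, and place $W'$ at $\infty$ with slope
$1^-$. This index is free, and (\ref{hyp}) holds. By Propositions \ref{tensor}
and \ref{sewing}, the assignment
\[ \eta\longmapsto\bigl\langle w',\overline\eta\bigl(w_1\boxtimes_{P(z_1)}
 (w_2\boxtimes_{P(z_2)}w_3)\bigr)\bigr\rangle \]
is well defined and is an isomorphism from $\Hom_V(T_1,W)$ to the space of
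blocks on $W_1\otimes W_2\otimes W_3\otimes W'$ at $(z_1,z_2,0,\infty)$. After
translation by $-z_2$, the same propositions identify $\Hom_V(T_2,W)$ with the
same space, by means of the right-hand side of (\ref{elements}). Both
identifications are natural in $W$. Yoneda's lemma gives the result.
\end{proof}

For real $z_1>z_2>z_1-z_2>0$ and real logarithms, $\A$ is independent of
$z_1,z_2$, by the last paragraph of the proof of Theorem \ref{ope}. It is
natural, because module maps out of $T_1$ are determined by their values on the
elements in (\ref{elements}). We use this $\A$ from now on. To prove coherence
we follow the method of \cite[Part VIII]{HLZ}, which needs one more convergence
statement.

\begin{lemma}\label{double}
Let $W_1,\dots,W_4$ be cofinite with slopes of sum less than $1$, and place
them at $7,6,4,0$. For each of the five bracketings, the matrix coefficients of
the corresponding composition of three operators $\Y$, such as
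$\Y(w_1,7)\Y(\Y(w_2,2)w_3,4)w_4$, are absolutely convergent double series in
the two intermediate weights.
\end{lemma}

\begin{theo}\label{pent}
The isomorphisms $\A$ satisfy the pentagon and triangle identities whenever the
slopes of the modules involved have sum less than $1$. In particular, for each
slope $s$, the $s$-cofinite modules form a module category over the tensor
category of $C_1$-cofinite modules. For $s=1^-$ this is the category of all
finitely generated modules.
\end{theo}

\begin{proof}
Lemma \ref{double} defines an element in the completion of each of the five
fourfold tensor products. Each arrow of the pentagon sends the element in its
source to the element in its target. Indeed, for $\A\boxtimes1$ and
$1\boxtimes\A$ we sum last over the weights of the threefold product. For the
other arrows we sum last over the weights of the twofold product common to
source and target. Then (\ref{elements}) applies term by term, with $(z_1,z_2)$
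equal to $(7,6)$, $(7,4)$, $(6,4)$ or $(3,2)$. By two applications of the
injectivity in Proposition \ref{sewing}, a module map out of
$W_1\boxtimes(W_2\boxtimes(W_3\boxtimes W_4))$ is determined by its values on
these elements. This proves the pentagon identity.

The module $V$ is $0$-cofinite. The unit isomorphisms send $\Y(\mathbf1,z)w$ to
$w$ and $\Y(w,z)\mathbf1$ to $e^{zL(-1)}w$. The triangle identity therefore
follows from (\ref{elements}) with $w_2=\mathbf1$ and Taylor's formula
$\Y(w_1,z_1)w_3=\Y(e^{(z_1-z_2)L(-1)}w_1,z_2)w_3$.
\end{proof}

\section{Proofs of the lemmas in Section 1}

Two of the proofs use the same induction. Suppose that a slope $s_j$ is
attached to each factor of a tensor product of modules. For a monomial
$w=\bigotimes_jw_j$ put
\[ D(w)=\Bigl(\sum_{s_j=1^-}d(w_j),\ \sum_{s_j\ne1^-}d(w_j)/\kappa_{s_j}\Bigr). \]
The values of $D$ are well ordered lexicographically, and we have:
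\begin{itemize}
\item[($*$)] An operator of weight $k\ge k_{s_j}(\Delta)$ on the factor $j$
raises $D$ by strictly more than an operator of smaller weight on that factor,
and by strictly more than an operator of weight $k'<k_{s_l}(\Delta)$ on another
factor $l$.
\end{itemize}
The first comparison is clear. For the second, the operator on the factor $l$
does not raise the first component of $D$, and it changes the second by an
amount that is either nonpositive or less than $\Delta$. The operator on the
factor $j$ either raises the first component, or raises the second by
$k/\kappa_{s_j}$, which is positive and at least $\Delta$.

\subsection{Proof of Lemma \ref{basic}}

Recall that $C_1(W)$ is spanned by the $a_{-1}w$ with $\Delta\ge1$. These lie
in $C^0(W)$. Conversely, let $n<m_0(\Delta)$. Then $n\le-1$ and
$\Delta-n-1\ge1$, and $a_n$ is a multiple of $(L(-1)^{-n-1}a)_{-1}$. Thus
$C^0(W)=C_1(W)$.

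The space $C^{1^-}(W)$ is spanned by the images of the modes of positive
weight. A graded complement to it generates $W$, by induction on depth.
Conversely, suppose that $W_{\le b}$ generates $W$. The commutator formula lets
us move modes of nonpositive weight to the right, and these preserve
$W_{\le b}$. Hence $W=W_{\le b}+C^{1^-}(W)$.

For the last assertion, let $W^+$ be the sum of the images of the
positive-weight modes of the generators. Then $W^+\subset C^{1-1/p}(W)$. We
show by induction on $\Delta$ that every positive-weight mode of $a$ has image
in $W^+$. The vacuum has no nonzero mode of this kind, so we may assume that
$a=u_{-j}v$, with $j\ge1$ and $u$ a generator. A positive-weight mode of $a$
acts on a vector as a finite sum of products of a mode of $u$ and a mode of
$v$, one of which has positive weight. We move that mode to the left, where its
image is in $W^+$. The commutators produced are positive-weight modes of the
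$u_iv$, $i\ge0$, and these vectors have weight less than $\Delta$. Thus
$C^{1^-}(W)=C^{1-1/p}(W)$.

\subsection{Proof of Lemma \ref{nahm}}

Let $E_A,E_B$ be graded complements to $C^{s_A}(A),C^{s_B}(B)$, and let
$\lambda\in K$. By compatibility, $\lambda\circ a[g]=0$ whenever
$\deg g<m_s(\Delta)$. For $n<m_{s_A}(\Delta)$, the function
$g=(t-1)^nt^{m_{s_B}(\Delta)}$ has such a degree, by (\ref{sub}). By ($*$), the
equation $\lambda(a[g](w_A\otimes w_B))=0$ expresses
$\lambda(a_nw_A\otimes w_B)$ through values of $\lambda$ on monomials with
smaller $D$. The same holds with $A$ and $B$ interchanged. So $\lambda$ is
determined by its restriction to $E_A\otimes E_B$, which proves the inequality.

In each of the submodules whose sum is $\U$, a vector of lowest weight in its
coset belongs to $K$. Hence the weights of $\U$ lie in $H+\N$, and depth is
defined on $\U$. It remains to show that $\dim\U_{\le c}<\infty$ for all $c$.

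Suppose first that $s$ is rational. The operators $a_m^*$ with $m<m_s(\Delta)$
map $\U_{\le c}$ to $\U_{\le c-1}$, and their common kernel lies in $K$. They
vanish on $\U_{\le c}$ unless $k_s(\Delta)\le\Delta-m-1\le c$. Since
$\kappa_s>0$, this leaves finitely many operators as $a$ runs through a
homogeneous basis of $V$. The assertion follows by induction on $c$.

Suppose now that $s=1^-$. We treat the case $s_A=0$, $s_B=1^-$, and write
$p_A,p_B$ for the two points, so that the argument applies equally to the other
case. Choose $b$ such that $B_{\le b}$ generates $B$. Give a product of modes
$u=a^1_{n_1}\cdots a^k_{n_k}$ the length $\sum_i\max(1,\wt a^i)$. Let $G_l$ be
the span of the $uw_0$, where $u$ has length at most $l$ and $w_0\in B_{\le b}$
is homogeneous. Commutators decrease the length. Therefore $G_l$ is already
spanned by those $uw_0$ in which every mode has positive weight.

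Let $\lambda\in\U_{\le c}$ vanish on the finite-dimensional space
$E_A\otimes B_{\le b+c}$. It suffices to show that $\lambda=0$. We prove
$\lambda(w\otimes G_l)=0$, for homogeneous $w\in A$, by lexicographic induction
on $(d(w)+l,d(w))$. Let $uw_0$ be a spanning vector of $G_l$ as above.

First let $w=a_{-1}\tilde w$ with $\Delta\ge1$. Take
$g=(t-p_A)^{-1}(t-p_B)^{-n}$, with $n$ so large that $\lambda\circ a[g]=0$.
Applying this equation to $\tilde w\otimes uw_0$ expresses
$\lambda(w\otimes uw_0)$ through values on $a_j\tilde w\otimes G_l$, $j\ge0$,
and on $\tilde w\otimes G_{l+\Delta}$. These vanish by induction.

Next let $w\in E_A$. We may assume that $uw_0\notin B_{\le b+c}$, so that
$\wt u>c$. Replace each mode $a_n$ in $u$ by $a[(t-p_B)^n]$, obtaining an
operator $\tilde u$ on $A\otimes B$. By compatibility, composition with
$a[(t-p_B)^n]$ lowers weights in $\U$ by at least $\wt a_n$. Thus
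$\lambda\circ\tilde u=0$. The difference between $\tilde u(w\otimes w_0)$ and
$w\otimes uw_0$ consists of terms in which some of the $a^i$ act on $A$ instead
of $B$. They do so through modes $a^i_j$ with $j\ge0$, of weight at most
$\wt a^i-1$. These terms have smaller $d(w)+l$, so $\lambda(w\otimes uw_0)=0$.

\subsection{Proof of Lemma \ref{lattice}}

Here the indices $j,l$ range over $A,B,1,\dots,r,\infty$, with $W_A=A$ and
$W_B=B$. The indices $A$ and $B$ are not free. Write $a^{(l)}_n$ for $a_n$
acting on $W_l$ if $l\ne\infty$, and put $a^{(\infty)}_n=a^*_{2\Delta-2-n}$.
Each $a^{(l)}_n$ has weight $\Delta-n-1$.

If $l$ is not free, there is a finite-dimensional graded subspace $E_l$ which,
together with the images of the $a^{(l)}_n$ for $n<m_{s_l}(\Delta)$, spans
$W_l$. For $l=\infty$ this holds because $k_{s_\infty}$ is nondecreasing and,
on $W_\infty$,
\[ a_n=(-1)^\Delta\sum_{i\ge0}\frac1{i!}(L(1)^ia)^*_{2\Delta-2-n-i}. \]
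If $l$ is free, put $E_l=(W_l)_{\le b}$. Let $\Lambda_b$ be the $\OO$-span of
the image of $\bigotimes_lE_l$.

We argue by induction on $D(w)$. By linearity it suffices to treat
$w=a^{(j)}_n\tilde w$, where $j$ is not free, $n<m_{s_j}(\Delta)$, and
$\tilde w$ is a $b$-bounded monomial. Put
\[ m_l=m_{s_l}(\Delta)\quad(l\ne A),\qquad m_A=m_s(\Delta)-m_B. \]
By (\ref{sub}), (\ref{two}) and (\ref{hyp}), we have $m_A\ge m_{s_A}(\Delta)$
and $\sum_lm_l\le2\Delta-1$. Start with $n_j=n$ and $n_l=m_l$ for $l\ne j$.
Then increase one exponent until $\sum_ln_l=2\Delta-2$. We increase $n_\infty$
if $j\in\{A,B\}$, and $n_B$ if $j$ is outer.

For the function (\ref{f}) with these exponents, the relation $a(f)\tilde w=0$
in $Q$ reads
\begin{equation}\label{rel}
\sum_l\sum_{i\ge0}c_{l,i}\,q^{\nu_{l,i}}\,a^{(l)}_{n_l+i}\tilde w=0.
\end{equation}
Here $\nu_{A,i}=n_B-i$, $\nu_{B,i}=n_A-i$, and $\nu_{l,i}=0$ for outer $l$. The
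$c_{l,i}$ lie in $\OO$, and the $c_{l,0}$ are units. The monomial with index
$(j,0)$ is $w$. By ($*$), all the others have smaller $D$. They are
$b$-bounded, because the operators at the free indices have nonpositive weight.

Define the \emph{excess} of a nonzero term of (\ref{rel}) to be
$N(a^{(l)}_{n_l+i}\tilde w)-N(\tilde w)-\nu_{l,i}$. Every term with
$l\in\{A,B\}$ has the same excess
\[ k=\Delta-1-n_A-n_B. \]
A term with $l$ outer has excess $\rho_l(\Delta-1-n_l-i)$. By the definition of
$\rho_l$, for an integer $k'$,
\begin{equation}\label{small}
k'<k_{s_l}(\Delta)\quad\Longrightarrow\quad
\rho_lk'\le0\ \text{ or }\ \rho_lk'<\kappa_s\Delta.
\end{equation}
In either case $\rho_lk'<k_s(\Delta)$.

We claim that the term $(j,0)$ has maximal excess. If $j\in\{A,B\}$, then
$n_A+n_B<m_s(\Delta)$, so $k\ge k_s(\Delta)$, and the claim follows from
(\ref{small}). If $j$ is outer, the excess $\rho_j(\Delta-1-n)$ is at least
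$\max(0,\kappa_s\Delta)$, and it is at least that of the terms $(j,i)$. The
other outer terms have excess at most $\max(0,\kappa_s\Delta)$, by
(\ref{small}). So do the terms at $A$ and $B$, since now
$n_A+n_B\ge m_s(\Delta)$ and hence $k<k_s(\Delta)$. This proves the claim.

Solving (\ref{rel}) for $w$ now writes it as an $\OO$-linear combination of
elements $q^\nu w'$, with $\nu\in\Z$, $D(w')<D(w)$ and $N(w')-\nu\le N(w)$. By
induction,
\[ q^\nu w'\in q^{\nu-\lfloor N(w')\rfloor}\Lambda_b
   \subset q^{-\lfloor N(w)\rfloor}\Lambda_b. \]

\subsection{Proof of Lemma \ref{expand}}

Let $F$ be such a solution. By (\ref{ode}), each of its values is a finite sum
of functions $q^\alpha(\log q)^j$ times functions holomorphic on the whole
disc. For $v\in A\otimes B$ let $q^{L(0)}v$ denote the result of applying
$q^{L(0)}$ to both factors. Define $\lambda_{h,j}(y)\in(A\otimes B)^*$ by
\[ \hat F(v\otimes y)=F(q^{L(0)}v\otimes y)
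   =\sum_{h,j}\lambda_{h,j}(y)(v)\,q^h(\log q)^j, \]
and put $\lambda_h=\lambda_{h,0}$. We apply Lemma \ref{lattice}. The factor
$q^{L(0)}$ compensates for the terms $d(w_A)+d(w_B)$ of $N(w)$, up to a bounded
shift. So there is a constant $C_b$ such that, for $b$-bounded monomials $y$,
\begin{equation}\label{bound}
\lambda_{h,j}(y)=0\quad\text{if}\quad \Re h+N(y)<-C_b\ \text{ or }\ j>C_b.
\end{equation}
We also have $q\partial_q\hat F(v\otimes y)=\hat F(\omega[t]v\otimes y)$, where
$\omega$ is the conformal vector. Hence
\begin{equation}\label{eigen}
\lambda_{h,j}(y)=\frac1{j!}\,\lambda_h(y)\circ(\omega[t]-h)^j.
\end{equation}

Write $a\langle f\rangle$ for the negative of the sum of the outer terms of
$a(f)$. We use the relations of $Q$ for two kinds of functions. The first is
$f=g(t/q)$, where $g\in\C[t,t^{-1},(t-1)^{-1}]$ has expansion $\sum_mg_mt^m$ at
$\infty$. The second is $f=e(t)$, where $e$ has poles only at $0$ and the outer
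points and has expansion $\sum_me_mt^m$ at $0$. Since
$a_nq^{L(0)}=q^{n+1-\Delta}q^{L(0)}a_n$, the relations give
\begin{align*}
q^{1-\Delta}\hat F(a[g]v\otimes y)
 &=\sum_mg_m\,q^{-m}\hat F(v\otimes a\langle t^m\rangle y),\\
\hat F(v\otimes a\langle e\rangle y)
 &=\sum_me_m\,q^{m+1-\Delta}\hat F(a[t^m]v\otimes y).
\end{align*}
In the first sum $m$ is bounded above, and the $a\langle t^m\rangle y$ lie in a
finite-dimensional subspace of $Z$. In the second $m$ is bounded below, and the
$a[t^m]v$ lie in a finite-dimensional subspace of $A\otimes B$. The sums merely
expand finitely many elements of $R$ at $q=0$, so we may compare coefficients:
\begin{align}
\lambda_h(y)\circ a[g]
 &=\sum_mg_m\,\lambda_{h+m+1-\Delta}(a\langle t^m\rangle y),\label{w1}\\
\lambda_h(a\langle e\rangle y)
 &=\sum_me_m\,\lambda_{h+\Delta-1-m}(y)\circ a[t^m].\label{w2}
\end{align}
By (\ref{bound}), both are finite sums of functionals.

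Taking $g=t^m$ in (\ref{w1}) identifies
$\lambda_{h+m+1-\Delta}(a\langle t^m\rangle y)$ with $\lambda_h(y)\circ a[t^m]$.
This vanishes for $m\ll0$ by (\ref{bound}). So (\ref{w1}) says that
$\lambda_h(y)$ is compatible, and that the $\lambda_h(y)$ span a submodule of
the weak module of compatible functionals. By (\ref{bound}) and (\ref{eigen}),
$\lambda_h(y)$ is homogeneous of weight $h$.

The lower bound on $h$ in (\ref{bound}) depends on $y$. We now remove this
dependence by showing that
\begin{equation}\label{uniform}
\lambda_h(y)=0\qquad\text{unless } h\in H+\N.
\end{equation}
Suppose not. Fix a coset of $\Z$ and a number $b$ such that there is a
counterexample $(h,y)$ with $h$ in this coset and $y$ a $b$-bounded monomial.
The numbers $\Re h+N(y)$ for such counterexamples are bounded below, by
(\ref{bound}). They form a discrete set, because the $\rho_j$ are rational.
Choose a counterexample for which this number is least.

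Let $m<m_s(\Delta)$, and put $k=\Delta-1-m\ge k_s(\Delta)$. Expand
$e=\prod_i(t-z_i)^{m_{s_i}(\Delta)}$ at $0$ as $\sum_{l\ge0}e_lt^l$, where
$e_0\ne0$. Formula (\ref{w2}) for the function $t^me$ gives
\begin{equation}\label{min}
\sum_{l\ge0}e_l\,a^*_{m+l}\lambda_{h-l}(y)
 =\lambda_{h-k}(a\langle t^me\rangle y).
\end{equation}
Every operator in $a\langle t^me\rangle$ that acts on $W_j$ has weight less
than $k_{s_j}(\Delta)$. This is clear for finite $j$. For $j=\infty$ it follows
from (\ref{two}), which gives
$\deg(t^me)\le2\Delta-2-m_{s_\infty}(\Delta)$. By (\ref{small}),
$a\langle t^me\rangle y$ is therefore a linear combination of $b$-bounded
monomials $y'$ with $N(y')<N(y)+k$.

Neither $h-k$ nor any $h-l$ lies in $H+\N$. By minimality, every term of
(\ref{min}) vanishes except possibly the one with $l=0$. Hence
$a_m^*\lambda_h(y)=0$. This holds for all $a$ and all $m<m_s(\Delta)$, so
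$\lambda_h(y)\in K$ and $h\in H$. This contradiction proves (\ref{uniform}).

It follows that $\lambda_h(y)\in\U$. Define
$\psi(u\otimes y)=\sum_h\langle\lambda_h(y),u\rangle$ for $u\in A\boxtimes B$.
Formula (\ref{w2}) says exactly that $\psi$ is a block. Finally, by
(\ref{eigen}),
\[ F_\psi(q^{L(0)}v\otimes y)=\sum_h\bigl(q^{L(0)}\lambda_h(y)\bigr)(v)
   =\hat F(v\otimes y), \]
so $F=F_\psi$.

\subsection{Proof of Lemma \ref{double}}

The proof of Lemma \ref{lattice} is unchanged if the $z_i$ are variables and
$z_i^{\pm1}$, $(z_i-z_j)^{-1}$ are adjoined to $\OO$. So the coefficients in
(\ref{ode}) may be taken to be holomorphic in the $z_i$. Suppose that the $z_i$
and the values of $\psi$ depend holomorphically on a parameter. For
$\varrho<\min_i|z_i|$, the Frobenius recursion then bounds the coefficient of
$q^{\alpha+n}(\log q)^j$ in (\ref{sew}) by $C\varrho^{-n}$, locally uniformly
in the parameter.

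Insert $q_1^{L(0)}$ and $q_2^{L(0)}$ at the two intermediate modules. Up to
applying such operators to the $w_i$, this moves the four points as follows:
\[
\begin{array}{ll}
1(2(34)): & (7,\ 6q_1,\ 4q_1q_2,\ 0),\\
1((23)4): & (7,\ 4q_1+2q_1q_2,\ 4q_1,\ 0),\\
(1(23))4: & (4+3q_1,\ 4+2q_1q_2,\ 4,\ 0),\\
((12)3)4: & (4+2q_1+q_1q_2,\ 4+2q_1,\ 4,\ 0),\\
(12)(34): & (6+q_2,\ 6,\ 4q_1,\ 0).
\end{array}
\]
For $0<|q_1|,|q_2|\le 11/10$, the inequalities in Proposition \ref{sewing} hold
for both sewings, after translating the point of collision to $0$. In both we
give $\infty$ the slope $1^-$. So the sum over the first intermediate weight
converges to a block depending holomorphically on $\log q_1$. The sum over the
second then obeys the estimate above, locally uniformly in $\log q_1$.

The double series is a finite sum of terms
\[ q_1^\alpha q_2^\beta(\log q_1)^i(\log q_2)^j\sum_{n\ge0}g_n(q_1)q_2^n,
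   \qquad g_n(q_1)=\sum_{m\ge0}c_{mn}q_1^m, \]
in which distinct $\alpha$, and distinct $\beta$, are incongruent modulo $\Z$.
Each $g_n$ is holomorphic on $|q_1|\le11/10$. The terms with different
$(\alpha,i)$ can be separated by taking linear combinations of finitely many
branches in $q_1$, with coefficients independent of $n$. Hence
$|g_n(q_1)|\le C(11/10)^{-n}$ on the circle $|q_1|=11/10$. Cauchy's inequality
gives $|c_{mn}|\le C(11/10)^{-m-n}$, so the series converges absolutely at
$q_1=q_2=1$.

\section{Optimality of the conditions for associativity}

In this section we show that the constants in Theorems \ref{ope} and
\ref{assoc} are best possible. As in \cite{HL} and \cite{H1}, $V$ is called
\emph{rational} if it has finitely many irreducible ordinary modules, every
ordinary module is completely reducible, and all fusion rules are finite.

Our examples are cyclic orbifolds of the $\beta\gamma$ system. Creutzig, McRae
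and Yang \cite{CMY3} constructed tensor categories of modules for these
algebras without grading restrictions. We need only the grading-restricted
modules, which we determine from the following known facts about the singlet
algebra $\M$ of central charge $-2$.

\begin{enumerate}
\item The irreducible $\M$-modules are the $M_m$, $m\in\Z$, of lowest weight
$(m^2+|m|)/2$, and the Fock modules $F_\mu$, $\mu\in\C\setminus\Z$, of lowest
weight $\mu(\mu-1)/2$. They are pairwise inequivalent. We have $M_0=\M$ and
$\M_{(1)}=0$ \cite{A}.
\item The $C_1$-cofinite $\M$-modules are those of finite length. They form a
tensor category in which $M_m\boxtimes M_l\cong M_{m+l}$ and
$M_m\boxtimes F_\mu\cong F_{\mu+m}$ \cite{CMY1,CMY2}. (Our $M_m$ is
$\M_{1-m,1}$ in those papers.)
\item Let $S$ be the simple $\beta\gamma$ vertex algebra with
$\wt\beta=\wt\gamma=\frac12$. It contains a Heisenberg vector $J$ with
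$[J_k,J_l]=-k\delta_{k+l,0}$, for which $\beta$ and $\gamma$ have charges
$\pm1$. Let $\pi_\nu$ be the Fock module with $J_0=\nu$, of lowest weight
$-\nu^2/2$. Then $S=\bigoplus_{m\in\Z}M_m\otimes\pi_m$ as a module for the
conformal subalgebra $\M\otimes\pi_0$ \cite{W,CRW}.
\end{enumerate}

We also use two general facts. A nonzero intertwining operator $\Y$ whose two
input modules are irreducible satisfies $\Y(w_1,x)w_2\ne0$ for all nonzero
$w_1,w_2$ \cite[Proposition 11.9]{DL}. The submodule generated by a vector $w$
is spanned by the vectors $a_kw$ \cite[Proposition 4.5.6]{LL}.

Fix an even integer $n\ge4$ and put
\[ V=\bigoplus_{m\in n\Z}M_m\otimes\pi_m. \]
This is the fixed-point algebra of $S$ under a cyclic group of order $n$. It is
a $\Z$-graded vertex operator algebra with $V_{(0)}=\C\mathbf1$. Since $S$ is
simple, the sums over the cosets $r+n\Z$ are irreducible $V$-modules. In
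particular $V$ is simple.

For $\xi\in\frac1n\Z$ we use Li's spectral flow operator \cite{L1}
\[ T_\xi(x)=x^{-\xi J_0}\exp\Bigl(\xi\sum_{k\ge1}\frac{J_k}{k}(-x)^{-k}\Bigr). \]
Replacing $Y_W(a,x)$ by $Y_W(T_\xi(x)a,x)$ turns a weak module $W$ into a weak
module $\sigma^\xi W$. If $\Y$ has type $\binom{W_3}{W_1W_2}$ and $J_0$ is
semisimple on $W_1$, then $\Y(T_\xi(x)\,\cdot\,,x)$ has type
$\binom{\sigma^\xi W_3}{W_1\ \sigma^\xi W_2}$. We obtain irreducible weak
modules
\[ S(r,\xi)=\bigoplus_{l\in r+n\Z}M_l\otimes\pi_{l+\xi}. \]
The summand indexed by $l$ has lowest weight
\begin{equation}\label{low}
|l|/2-\xi l-\xi^2/2.
\end{equation}
So $S(r,\xi)$ is grading-restricted exactly when $|\xi|<\frac12$. Write
$V^\xi=S(0,\xi)=\sigma^\xi V$.

\begin{propo}\label{rational}
Every $V$-module is a direct sum of modules $S(r,\xi)$ with $r\in\Z/n\Z$,
$\xi\in\frac1n\Z$ and $|\xi|<\frac12$. All fusion rules among these are at most
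$1$. In particular, $V$ is rational and all module weights are rational. For
$|\xi|,|\eta|<\frac12$,
\begin{equation}\label{fusion}
V^\xi\boxtimes V^\eta\cong
\begin{cases}V^{\xi+\eta}&\text{if }|\xi+\eta|<\frac12,\\
0&\text{otherwise.}\end{cases}
\end{equation}
The module $V^\xi$ is $2|\xi|$-cofinite, and $(V^\xi)'\cong V^{-\xi}$.
\end{propo}

\begin{proof}
For an $\M\otimes\pi_0$-module $W$, let $W^\nu$ be the generalized
$J_0$-eigenspace with eigenvalue $\nu$. Let $\Omega^\nu(W)$ be its subspace
killed by all $J_k$, $k>0$. This is an $\M$-module, and
$W^\nu=\C[J_{-1},J_{-2},\dots]\otimes\Omega^\nu(W)$. Let $\pr$ be the
projection onto $\bigoplus_\nu\Omega^\nu(W)$ along $\sum_{k>0}J_{-k}W$.

Let $\Y$ have type $\binom{W_3}{W_1W_2}$, with $J_0$ semisimple on $W_1$. Then
\begin{equation}\label{strip}
u\otimes w\longmapsto\pr\Y(u,x)x^{\mu J_0}w,\qquad
u\in\Omega^\mu(W_1),\quad w\in\Omega^\nu(W_2),
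\end{equation}
is an intertwining operator for $\M$ with values in $\Omega^{\mu+\nu}(W_3)$.
The Jacobi identity is inherited from $\Y$. The derivative property follows
from
\[ L(-1)u=L_{\M}(-1)u-\mu J_{-1}u,\qquad
   \pr\Y(J_{-1}u,x)w=x^{-1}\pr\Y(u,x)J_0w. \]
Moreover $J_k\Y(u,x)w=\mu x^k\Y(u,x)w$ for $k>0$, so $\pr\Y(u,x)w=0$ implies
$\Y(u,x)w=0$. Thus, if $W_1$ and $W_2$ are irreducible, $\Y$ is determined by
(\ref{strip}) for any one pair of nonzero spaces
$\Omega^\mu(W_1),\Omega^\nu(W_2)$.

\emph{Irreducible modules.} Let $W$ be an irreducible $V$-module with
$W^\nu\ne0$. The nilpotent part of $J_0$ commutes with $V$, so it vanishes. The
second general fact shows that each nonzero $\Omega^{\nu+m}(W)$ is irreducible
over $\M$. The first, together with (\ref{strip}) for $Y_W$, then gives
$\Omega^{\nu+m}(W)\cong M_m\boxtimes\Omega^\nu(W)$ for all $m\in n\Z$.

If $\Omega^\nu(W)=F_\mu$, the lowest weight of $W^{\nu+m}$ is
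$\frac12(\mu+m)(\mu+m-1)-\frac12(\nu+m)^2$. This is an affine function of $m$,
which contradicts the grading restrictions. So $\Omega^\nu(W)=M_r$ for some
$r$. Put $\xi=\nu-r$. The weights (\ref{low}) must be congruent modulo $\Z$ and
must tend to $+\infty$ with $|l|$. Hence $\xi\in\frac1n\Z$ and $|\xi|<\frac12$.

Identify $W$ with $S(r,\xi)$ as an $\M\otimes\pi_0$-module. The two actions of
$M_m\otimes\pi_m$ on $M_l\otimes\pi_{l+\xi}$ differ by a nonzero scalar
$c(m,l)$, by (\ref{strip}). Associativity of vertex operators gives
$c(m+m',l)=c(m,l+m')c(m',l)$. Therefore multiplication by $c(m,r)$ on the
summand $l=r+m$ is an isomorphism $S(r,\xi)\to W$.

\emph{Complete reducibility.} Each nonzero module has an irreducible
subquotient, so it has a vector whose weight is one of finitely many lowest
weights. Thus every module has finite length. It suffices to split an extension
$0\to W_1\to W\to W_2\to0$ of irreducible modules. If the spectra of $J_0$ on
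$W_1$ and $W_2$ are different cosets of $n\Z$, the decomposition of $W$ by
these cosets splits it. Otherwise $W_1\cong W_2\cong S(r,\xi)$, and
$\Omega^{l+\xi}(W)$ is a self-extension of $M_l$.

Such a self-extension splits. Indeed, tensoring with the invertible object
$M_{-l}$ reduces the question to $l=0$. In that case there are no vectors of
weight $1$, so a lift of the vacuum is killed by $L(-1)$ and defines a
splitting.

Consequently the operator (\ref{strip}) for $Y_W$ and $\mu=n$ intertwines
$\M$-modules with semisimple $L(0)$, and so it contains no logarithms. Let
$J_{\rm nil}$ be the nilpotent part of $J_0$, which maps $W$ into $W_1$. The
coefficient of $\log x$ gives $\pr Y_W(u,x)J_{\rm nil}w=0$, whence
$J_{\rm nil}=0$. Now take an $\M$-module complement $E$ to
$\Omega^{r+\xi}(W_1)$ in $\Omega^{r+\xi}(W)$. The submodule generated by $E$
meets $W^{r+\xi}$ in $E\otimes\pi_{r+\xi}$, so it is a complement to $W_1$.

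\emph{Fusion rules.} By (\ref{strip}) and Fact 2, the fusion rule of type
$\binom{S(r_3,\xi_3)}{S(r_1,\xi_1)\,S(r_2,\xi_2)}$ is at most $1$. It vanishes
unless $r_3\equiv r_1+r_2\pmod n$ and $\xi_3=\xi_1+\xi_2$. Applying $T_\eta$ to
the operator of type $\binom{V^\xi}{V^\xi\,V}$ given by skew-symmetry produces
a nonzero operator of type $\binom{V^{\xi+\eta}}{V^\xi\,V^\eta}$. This proves
(\ref{fusion}).

\emph{Slopes.} The module $(V^\xi)'$ is irreducible and $J_0$ has spectrum
$-\xi+n\Z$ on it, so it is $V^{-\xi}$. Let $\Delta>0$ and $J_0a=ca$. Then
$|c|\le2\Delta$. On the common underlying space of $V$ and $V^\xi$ we have
$Y_V(a,x)=Y_{V^\xi}(T_{-\xi}(x)a,x)$. So the mode $a_{-1}$ on $V$ is a sum of
modes on $V^\xi$ of vectors of weight at most $\Delta$. All these modes have
weight $\Delta-\xi c\ge(1-2|\xi|)\Delta>0$. Hence $a=a_{-1}\mathbf1$ lies in
$C^{2|\xi|}(V^\xi)$, and this subspace has codimension at most $1$.
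\end{proof}

Now take
\[ W_1=V^{1/n},\qquad W_2=W_4=V^{1/2-1/n},\qquad W_3=V^{-1/n}. \]
By (\ref{fusion}),
\[ W_1\boxtimes(W_2\boxtimes W_3)\cong W_4\ne0,\qquad
   (W_1\boxtimes W_2)\boxtimes W_3=0. \]
The product of the two intertwining operators on the left is a nonzero series,
while every iterate is zero. The modules $W_1,W_2,W_3,W_4'$ are cofinite with
slopes $\frac2n,\,1-\frac2n,\,\frac2n,\,1-\frac2n$. We have proved:

\begin{theo}\label{counter}
For every even $n\ge4$, there is a simple rational vertex operator algebra with
rational module weights whose $P(z)$-tensor products are not associative. The
conclusion of Theorem \ref{assoc} fails for three irreducible modules with
$s_1+s_2+s_3=1+2/n$. The conclusion of Theorem \ref{ope} fails for four
irreducible modules with $s_1+s_2+s_3+s_4=2$. \qed
\end{theo}

At the boundary values $1$ and $2$, the existence of tensor products and the
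convergence of products can also fail. The divergence below comes from the
familiar poles of Virasoro conformal blocks \cite{Z}.

\begin{propo}\label{vir}
Let $V$ be the Virasoro vertex operator algebra of central charge
$13-6\tau-6/\tau$, with $\tau>0$ irrational. There are irreducible
$\frac12$-cofinite modules $W_1=W_2$ and $W_3=W_4\cong W_4'$ such that
$W_2\boxtimes W_3$ does not exist, and such that some product as in
(\ref{opeeq}) diverges for all nonzero $z_1,z_2$.
\end{propo}

\begin{proof}
The Verma modules $M(h)$ are $\frac12$-cofinite by Lemma \ref{basic}. They are
irreducible and self-contragredient unless $h$ is one of the numbers
\[ h_{ij}=\frac{(i\tau-j)^2-(\tau-1)^2}{4\tau},\qquad i,j\ge1. \]
These numbers are distinct and are dense in
$I=(-(\tau-1)^2/4\tau,\infty)$. Among any three irreducible Verma modules there
is a unique intertwining operator with coefficient $1$ on the lowest weight
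vectors \cite{L2}. Let $W_2=M(e)$ and $W_3=M(e')$ be irreducible. A tensor
product $W_2\boxtimes W_3$ would map onto uncountably many $M(h)$. This is
impossible, because a module has only countably many weights.

On lowest weight vectors, the product through an irreducible $M(h)$ is
\[ z_1^{e'-e-h}z_2^{h-e-e'}\sum_{k\ge0}f_k(h)(z_2/z_1)^k,\qquad
   f_k=\varphi^{T}G_k^{-1}\varphi. \]
Here $G_k$ is the Gram matrix of $M(h)$ at depth $k$. The functional $\varphi$
is $1$ on the lowest weight vector and satisfies
$\varphi(L(-l)u)=(\wt u+le-e')\varphi(u)$ for $l>0$.

For $k=ij$, the Kac determinant $\det G_k$ has a simple zero at $h_{ij}$. The
kernel there is spanned by a singular vector $\chi_{ij}$ in which $L(-1)^k$ has
a nonzero coefficient \cite{FF}. The residue of $f_k$ at $h_{ij}$ is therefore
a nonzero multiple of $\varphi(\chi_{ij})^2$, and $\varphi(\chi_{ij})$ is a
polynomial of degree $k$ in $e'$. Choose $e'$ outside the countably many zeros
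of these polynomials.

For each $k_0$, consider the set of $h\in I$ such that $|f_k(h)|>k!$ for some
$k\ge k_0$, poles included. This set is open, and it is dense because it
contains all but finitely many $h_{ij}$. By Baire's theorem, some $h$ different
from all the $h_{ij}$ lies in all these sets. For this $h$ the series has
radius of convergence zero.
\end{proof}

\begin{rema}
The algebras in Theorem \ref{counter} violate the hypothesis of
\cite[Theorem 16.3]{H1} on generalized modules. Indeed, $V^{1/2}$ is
irreducible and lower-truncated, but by (\ref{low}) it has an
infinite-dimensional weight space. We have not determined whether that
hypothesis and rationality together imply associativity with no condition on
convergence or on slopes.
\end{rema}

\end{document}
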